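# A periodic non-Abelian Chern–Simons–Higgs vortex for every vacuum: $2^N$ solutions in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Tarantello proved that the $SU(N+1)$ Chern–Simons–Higgs system on a torus has two solutions for large coupling $\lambda$ when $3\le N\le5$. We prove that it has at least $2^N$ solutions, one near each of its $2^N$ vacua. This holds for every simple Lie algebra, of any rank $N$, and for every nonempty set of vortices. It suffices that $\lambda\ge Cn^2$, where $n$ is the total vortex number, and the order $n^2$ is optimal. We also prove the Palais–Smale condition in every rank, which Han and Tarantello left open for $N\ge 6$.

## 1. Introduction

Let $\Omega$ be a flat two-dimensional torus and let $\lambda>0$. The self-dual vortices of Dunne's non-Abelian Chern–Simons–Higgs model [8] are governed by

$$
\Delta u_i=\lambda\Big(\sum_{j,k=1}^N K_{kj}K_{ji}e^{u_j+u_k}-\sum_{j=1}^N K_{ji}e^{u_j}\Big)+4\pi\sum_{s=1}^{n_i}\delta_{p_{is}},\qquad i=1,\dots,N. \tag{1}
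$$

The points $p_{is}\in\Omega$ are arbitrary and may be repeated. We allow $n_i=0$, and assume only that $n:=\sum_i n_i\ge1$. Our hypothesis on the matrix is the following.

**(H)** $K=DS$, where $D=\operatorname{diag}(D_1,\dots,D_N)$ with $D_i>0$, and $S$ is symmetric and positive definite with $S_{ij}\le0$ for $i\ne j$. The graph on $\{1,\dots,N\}$ that joins $i$ to $j$ when $S_{ij}<0$ is connected.

The Cartan matrix of every complex simple Lie algebra satisfies (H).

For $J\subset\{1,\dots,N\}$, define the *vacuum* $\rho^J\in\mathbb R^N$ by

$$
\rho^J_i=0\quad(i\notin J),\qquad \sum_{k\in J}K_{kj}\rho^J_k=1\quad(j\in J).
$$

These are the $2^N$ values of $e^u=(e^{u_1},\dots,e^{u_N})$ at which the nonlinearity in (1) vanishes. Solutions with $e^u\to\rho^J$ as $\lambda\to\infty$ are called topological if $J=\{1,\dots,N\}$, non-topological if $J=\emptyset$, and of mixed type otherwise.

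### Previous results

The following results hold for large $\lambda$.

* **$N=1$.** Caffarelli and Yang [3] found one solution, and Tarantello [19] found two. Solutions of both types exist for every $n$; see [7, 4, 5].
* **$N=2$.** For $SU(3)$, Nolasco and Tarantello [18] found two solutions for arbitrary vortex data. At the lowest nonzero energy level they found a solution for each vacuum. Han and Tarantello [11] obtained two solutions for every rank-two Cartan matrix, and remarked that stronger multiplicity is to be expected. Bubbling and mixed-type solutions have been constructed in rank two under additional hypotheses [15, 9, 14].
* **General $N$.** One solution was found by Han and Yang [13] for $SU(N+1)$, and by Han, Lin and Yang [10] for all simple Lie algebras. The necessary condition in [13] has the form $\lambda\ge cn$.
* **$SU(N+1)$ with $N=3,4,5$.** Han and Tarantello [12] found two solutions. The restriction on $N$ comes from the Palais–Smale condition, which they left open for $N\ge6$.

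To my knowledge these are the best available results for arbitrary vortex data.

### New results

**Theorem 1.** *Assume (H). There are constants $C_0,C_1$, depending only on $K$ and $\Omega$, such that the following holds for all vortex data with $n\ge 1$ and all $\lambda\ge C_0n^2$.*

*(a) For every solution $u$ of (1) there is exactly one set $J$, called the type of $u$, such that*

$$
\|e^u-\rho^J\|_{L^2(\Omega)}\le C_1\,n\,\lambda^{-1/2}. \tag{2}
$$

*(b) For every $J\subset\{1,\dots,N\}$ there is a solution of type $J$. The solutions of type $J$ have total Leray–Schauder degree $(-1)^{N-|J|}$, in the sense of Section 4.*

*In particular, (1) has at least $2^N$ distinct solutions.*

**Theorem 2.** *Assume (H). There is $c=c(K)>0$ with the following property. If (1) has a solution, and some point occurs $m$ times in one of the lists $p_{i1},\dots,p_{in_i}$, then*

$$
\lambda\,(\operatorname{diam}\Omega)^2\ge c\,m^2 .
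$$

If all the vortex points coincide, we may take $m\ge n/N$. So the order $n^2$ in Theorem 1 is optimal for every $K$ and $\Omega$, even if one asks for only a single solution.

**Theorem 3.** *Assume (H), and let $\lambda>0$ and $n\ge1$. Let $I$ be the action functional of (1), defined in (16). Every sequence in $H^1(\Omega;\mathbb R^N)$ along which $I'\to0$ in $H^{-1}$ has a strongly convergent subsequence. In particular, $I$ satisfies the Palais–Smale condition.*

Theorem 1 replaces the two solutions of [12] by $8$, $16$ and $32$ solutions for $N=3,4,5$. It also removes the restrictions on the rank and on the Lie algebra. For arbitrary vortex data it is new already for $SU(3)$. Theorem 3 answers the question left open in [12]. We do not claim that the number of solutions is exactly $2^N$.

### Method

Theorem 1 does not use the action functional. We use instead the physical energy, whose quantization is classical [8, 18]. Together with a maximum principle and the Modica–Mortola argument from the theory of phase transitions [17], it forces each solution to lie near one vacuum. This estimate persists along a homotopy that spreads out the vortices and then averages the equation, as in Mawhin's continuation method [16]. The degree can therefore be computed at each vacuum separately.

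We use standard elliptic theory and the Moser–Trudinger inequality [1], and the standard properties of the Leray–Schauder degree [6].

**Notation.** We write $\bar f$ for the mean of $f$ on $\Omega$. We write $Gf$ for the solution of $\Delta Gf=f-\bar f$ with mean zero. The operator $G$ is compact on $C(\Omega)$, and is bounded from $L^2$ to $H^2$ and from $H^{-1}$ to $H^1$. Finally, $\mathbf 1=(1,\dots,1)$.

## 2. Algebraic preliminaries

For nonempty $J$, let $S_J$ be the corresponding principal submatrix of $S$. Call $J$ *connected* if it induces a connected subgraph of the graph in (H).

For large $\kappa$ we have $S_J=\kappa(\mathrm{Id}-B)$, where $B$ has nonnegative entries and spectrum in $(0,1)$. The series $S_J^{-1}=\kappa^{-1}\sum_{k\ge0}B^k$ shows that $S_J^{-1}$ has nonnegative entries and a positive diagonal. It also shows that all entries of $S_J^{-1}$ are positive when $J$ is connected.

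Put $r^J=D\rho^J$. Then $r^J_i=0$ for $i\notin J$ and $(Sr^J)_j=1$ for $j\in J$. Consequently

$$
r^J_j>0\quad (j\in J),\qquad (Sr^J)_i\le0\quad(i\notin J). \tag{3}
$$

Set

$$
r=S^{-1}\mathbf 1,\qquad R=\sum_i r_i=r\cdot Sr,\qquad Q=\Big\{X\in[0,\infty)^N:\sum_iX_i\le R\Big\},
$$

and define $g:\mathbb R^N\to\mathbb R^N$ by

$$
g_i(X)=X_i\big((SX)_i-1\big).
$$

**Lemma 4.** *The zero set $Z$ of $g$ consists of the $2^N$ distinct points $r^J$. Each is nondegenerate, and $\operatorname{sign}\det g'(r^J)=(-1)^{N-|J|}$.*

*Proof.* Each $r^J$ is a zero, and by (3) its support is $J$. Conversely, if $g(X)=0$ and $J=\{j:X_j\ne0\}$, then $X=r^J$.

For $i\notin J$, row $i$ of $g'(r^J)$ is $((Sr^J)_i-1)$ times the $i$-th unit vector. For $j\in J$, row $j$ is $r^J_j$ times row $j$ of $S$. Hence, with $\det S_\emptyset=1$,

$$
\det g'(r^J)=\det S_J\prod_{j\in J}r_j^J\prod_{i\notin J}\big((Sr^J)_i-1\big).
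$$

The claim follows from (3). ∎

By Lemma 4 and (3), we can fix $\delta>0$ with the following properties.

1. The closed balls of radius $2\delta$ about the points $r^J$ are pairwise disjoint.
2. The map $g$ is a diffeomorphism of each ball $B(r^J,\delta)$ onto a neighbourhood of $0$.
3. On $B(r^J,\delta)$ we have $X_j>0$ for $j\in J$, and $(SX)_i<1$ for $i\notin J$.

Since the zeros are nondegenerate and $Q$ is compact, there is $L=L(S)>0$ such that

$$
\operatorname{dist}(X,Z)\le L|g(X)|,\qquad |g_i(X)|\le LX_i\qquad(X\in Q). \tag{4}
$$

## 3. Every solution is close to a vacuum

Let $\nu_i=4\pi n_i/|\Omega|$. Let $u_i^0$ be the mean-zero solution of $\Delta u_i^0=4\pi\sum_s\delta_{p_{is}}-\nu_i$, and put $h_i=D_ie^{u_i^0}$. The function $h_i$ is smooth and vanishes exactly at the points $p_{is}$. Near such a point $p$ of multiplicity $m$, it is $|x-p|^{2m}$ times a smooth positive function.

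With $u=u^0+v$, system (1) becomes

$$
\Delta v=\lambda Sg(X)+\nu,\qquad X_i=h_ie^{v_i}, \tag{5}
$$

and $X=De^u$. A solution of (1) means $u=u^0+v$, where $v$ is a smooth solution of (5). Weak solutions of (5) in $H^1$ or in $C(\Omega)$ are smooth by elliptic regularity.

We need (5) for more general data. Call $(h,\nu)$ *admissible* if $\nu\in[0,\infty)^N\setminus\{0\}$, each $h_i$ is smooth, and outside some finite set $\Sigma$ we have

$$
h_i>0,\qquad \Delta\log h_i\ge-\nu_i\qquad(i=1,\dots,N).
$$

The original data are admissible.

For admissible data put $\beta=S^{-1}\nu$. All $\beta_i$ are positive, because all entries of $S^{-1}$ are positive. Integrating (5) gives

$$
\lambda\,\overline{g(X)}=-\beta. \tag{6}
$$

**Lemma 5.** *Let $(h,\nu)$ be admissible, let $\lambda>0$, and let $v$ solve (5). Then $X$ takes values in $Q$, and*

$$
\int_\Omega\big(|\nabla X|^2+\lambda|g(X)|^2\big)\le R\,|\Omega|\;r\cdot\nu. \tag{7}
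$$

*Proof.* Write $g=g(X)$ and $P=\sum_iX_i$. These functions are smooth on $\Omega$. Outside $\Sigma$,

$$
\Delta X_i=\frac{|\nabla X_i|^2}{X_i}+X_i\,\Delta\log X_i\ge\frac{|\nabla X_i|^2}{X_i}+\lambda X_i(Sg)_i .
$$

Since $S$ is symmetric and $(SX)_i=1+g_i/X_i$, we have $X\cdot Sg=\sum_i(g_i+g_i^2/X_i)$. Summing over $i$ gives

$$
\Delta P\ge\sum_i\frac{|\nabla X_i|^2+\lambda g_i^2}{X_i}+\lambda\sum_ig_i\qquad\text{on }\Omega\setminus\Sigma. \tag{8}
$$

By continuity, $\Delta P\ge\lambda\sum_ig_i=\lambda(X\cdot SX-P)$ on all of $\Omega$. At a maximum point of $P$ we therefore have $X\cdot SX\le P$. At that point the Cauchy–Schwarz inequality for $S$ gives

$$
P^2=(r\cdot SX)^2\le(r\cdot Sr)(X\cdot SX)\le RP .
$$

Thus $P\le R$ everywhere, so $X$ takes values in $Q$.

In particular $X_i\le R$. Hence (8) and continuity give

$$
\Delta P\ge R^{-1}\big(|\nabla X|^2+\lambda|g|^2\big)+\lambda\sum_ig_i\qquad\text{on }\Omega .
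$$

Integrate this inequality, and use (6) together with $\sum_i\beta_i=r\cdot\nu$. ∎

**Lemma 6.** *There is $C=C(S,\Omega)$ such that, under the hypotheses of Lemma 5,*

$$
\min_J\|X-r^J\|_{L^2}\le C\Big(\frac{|\nu|+|\nu|^2}{\lambda}\Big)^{1/2}. \tag{9}
$$

*Proof.* Fix a smooth map $\Pi:\mathbb R^N\to\mathbb R^N$ that equals $r^J$ on $B(r^J,\delta)$ for each $J$. On these balls, $\Pi'=0$ and $|X-\Pi(X)|=\operatorname{dist}(X,Z)$. On the rest of $Q$, $|g|$ is bounded below by a positive constant. So (4) gives

$$
|\Pi'(X)|+|X-\Pi(X)|\le C|g(X)|\qquad(X\in Q).
$$

By (7), $\|\nabla X\|_2\le C|\nu|^{1/2}$ and $\|g(X)\|_2\le C(|\nu|/\lambda)^{1/2}$.

Let $a$ be the mean of $\Pi(X)$. The two-dimensional Sobolev–Poincaré inequality $\|f-\bar f\|_2\le C\|\nabla f\|_1$ yields

$$
\|\Pi(X)-a\|_2\le C\int_\Omega|g(X)|\,|\nabla X|\le C|\nu|\lambda^{-1/2}.
$$

Since $\|X-\Pi(X)\|_2\le C\|g(X)\|_2$, the norm $\|X-a\|_2$ is bounded by the right side of (9), for a suitable $C$.

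Finally, at every point of $\Omega$ we have $\operatorname{dist}(a,Z)\le|a-X|+L|g(X)|$. Taking $L^2$ norms shows that $\operatorname{dist}(a,Z)$ satisfies a bound of the same form. Take $r^J$ to be a point of $Z$ nearest to $a$. ∎

## 4. Proof of Theorem 1

Let $(h,\nu)$ be the original data, and let $\beta=S^{-1}\nu$.

### Step 1: the homotopy

For $\tau\in[0,2]$ put

$$
\sigma=\min(\tau,1),\qquad t=\max(\tau-1,0),\qquad h_i^\tau=th_i+1-t,\qquad X^\tau_i(v)=h_i^\tau e^{v_i}.
$$

We check that $(h^\tau,\sigma\nu)$ is admissible for $0<\tau\le2$. For $\tau\le1$ this is clear, since $h_i^\tau=1$. For $\tau\ge1$ we have $\sigma=1$ and $\log h_i^\tau=\chi(\log h_i)$, where $\chi(s)=\log(te^s+1-t)$. The function $\chi$ is convex and $0\le\chi'\le1$. So, away from the vortex points,

$$
\Delta\log h_i^\tau\ge\chi'(\log h_i)\,\Delta\log h_i\ge-\nu_i .
$$

On the Banach space $E=C(\Omega;\mathbb R^N)$ define

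$$
\mathcal F_\tau(v)=\Big[v-\bar v-\sigma\lambda\,G\big(Sg(X^\tau(v))\big)\Big]+\Big[\lambda\,\overline{g(X^\tau(v))}+\beta\Big].
$$

The map $(\tau,v)\mapsto v-\mathcal F_\tau(v)$ is continuous and sends bounded sets to precompact sets.

The first bracket has mean zero and the second is constant. So $\mathcal F_\tau(v)=0$ if and only if both vanish. This identifies the zeros.

* For $\tau>0$, they are the solutions of (5) with $(\lambda,h,\nu)$ replaced by $(\sigma\lambda,h^\tau,\sigma\nu)$. For $\tau=2$ this is the original problem.
* For $\tau=0$, they are the constants $c\in\mathbb R^N$ with $\lambda g(e^c)+\beta=0$. These are also zeros of $\mathcal F_1$.

### Step 2: separation of the zeros

For $0<\sigma\le1$ and $n\ge1$,

$$
\frac{|\sigma\nu|+|\sigma\nu|^2}{\sigma\lambda}\le\frac{|\nu|+|\nu|^2}{\lambda}\le\frac{Cn^2}{\lambda}.
$$

Let $v$ be a zero of $\mathcal F_\tau$, for any $\tau\in[0,2]$. By Lemmas 5 and 6, $X^\tau(v)$ takes values in $Q$, and for some $J$,

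$$
\|X^\tau(v)-r^J\|_2\le C(K,\Omega)\,n\lambda^{-1/2}. \tag{10}
$$

For $\tau=2$ this gives (2) with a suitable $C_1=C_1(K,\Omega)$.

Now choose $C_0=C_0(K,\Omega)$ so large that $\lambda\ge C_0n^2$ has three consequences.

* Inequality (2) can hold for at most one $J$.
* Inequality (10) implies $|\overline{X^\tau(v)}-r^J|<\delta$.
* The vector $-\beta/\lambda$ lies in $g(B(r^J,\delta))$ for every $J$.

The last requirement can be met because $|\beta|\le Cn$. This proves (a).

### Step 3: an a priori bound

Fix $\lambda\ge C_0n^2$. Constants in this step may depend on $\lambda$ and on the vortex data, but not on $\tau$.

Let $\mathcal F_\tau(v)=0$ and $X=X^\tau(v)$. Since $X$ takes values in $Q$, the vanishing of the first bracket gives $\|v-\bar v\|_\infty\le C$. Therefore

$$
R\ge\bar X_i\ge\min(1,\bar h_i)\,e^{\bar v_i-C},
$$

which bounds $\bar v_i$ from above. The vanishing of the second bracket and (4) give

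$$
0<\beta_i\le\lambda L\bar X_i\le\lambda L\max(1,\|h_i\|_\infty)\,e^{\bar v_i+C},
$$

which bounds $\bar v_i$ from below. Hence there is $M$ such that every zero of every $\mathcal F_\tau$ satisfies $\|v\|_\infty<M$.

### Step 4: the degree

Fix $J$. The set

$$
\mathcal O=\big\{(\tau,v)\in[0,2]\times E:\ \|v\|_\infty<M,\ \ |\overline{X^\tau(v)}-r^J|<\delta\big\}
$$

is bounded and relatively open in $[0,2]\times E$. Denote its slices by $\mathcal O_\tau$.

On the relative boundary of $\mathcal O$, either $\|v\|_\infty=M$ or $|\overline{X^\tau(v)}-r^J|=\delta$. Step 3 excludes the first possibility for a zero. Step 2 and property 1 of $\delta$ exclude the second. By general homotopy invariance,

$$
\deg(\mathcal F_2,\mathcal O_2,0)=\deg(\mathcal F_0,\mathcal O_0,0).
$$

The map $\mathrm{Id}-\mathcal F_0$ takes values in the subspace $\mathbb R^N$ of constant functions. By the reduction property, the right side equals the Brouwer degree of

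$$
c\mapsto\lambda g(e^c)+\beta\qquad\text{on }\mathcal O_0\cap\mathbb R^N .
$$

By property 2 and the choice of $C_0$, there is exactly one $\xi\in B(r^J,\delta)$ with $g(\xi)=-\beta/\lambda$. By property 3, $\xi_j>0$ for $j\in J$, and

$$
\xi_i=\frac{\beta_i}{\lambda\,(1-(S\xi)_i)}>0\qquad(i\notin J).
$$

So $c=(\log\xi_1,\dots,\log\xi_N)$ is a zero of $\mathcal F_0$. It lies in $\mathcal O_0$ by Step 3, and it is the only zero there.

The Jacobian matrix at this zero is $\lambda g'(\xi)\operatorname{diag}(\xi)$. Its determinant has sign $(-1)^{N-|J|}$, by Lemma 4 and property 2. Hence

$$
\deg(\mathcal F_2,\mathcal O_2,0)=(-1)^{N-|J|}\ne0 .
$$

The zeros of $\mathcal F_2$ in $\mathcal O_2$ correspond exactly to the solutions of type $J$. This proves (b). ∎

The functions $e^{u_i}$ are uniformly bounded by Lemma 5. So, for fixed vortex data, (2) shows that solutions of type $J$ satisfy $e^u\to\rho^J$ in every $L^p$, $p<\infty$, as $\lambda\to\infty$.

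## 5. Proof of Theorem 2

Let $u$ solve (1), and let $p$ have multiplicity $m\ge1$ in the $i$-th list of vortices. The index $i$ is fixed in this section. Put $X=De^u$ and

$$
y_j=\log(X_j/R)\in[-\infty,0].
$$

The sign of $y_j$ follows from Lemma 5. Wherever $X_j>0$, we have $\Delta y_j=\lambda(Sg(X))_j$.

The terms $g_k$ with $k\neq i$ need not have a sign, so we cannot apply a comparison argument directly to $y_i$. We first modify $y_i$ by a bounded amount to obtain a scalar subsolution.

### Step 1: a scalar subsolution

Let $\mathcal J$ be the family of connected sets containing $i$. For $J\in\mathcal J$ define $q^J\in\mathbb R^N$ by

$$
q^J_j=\frac{(S_J^{-1})_{ji}}{(S_J^{-1})_{ii}}>0\quad(j\in J),\qquad q_j^J=0\quad(j\notin J).
$$

Then $q^J_i=1$. By the sign condition in (H),

$$
0<(Sq^J)_i=\frac1{(S_J^{-1})_{ii}}\le S_{ii},\qquad (Sq^J)_k\le0\quad(k\ne i). \tag{11}
$$

Moreover, for $k\ne i$ we have $(Sq^J)_k=0$ unless $k\notin J$ and $J\cup\{k\}\in\mathcal J$.

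Let $q_-$ and $q_+$ be the least and the greatest of the numbers $q^J_j$ with $j\in J\in\mathcal J$. Let $\ell=\max_k|\log(RS_{kk})|$. Define increasing constants, depending only on $S$ and $i$, by

$$
A_1=0,\qquad A_{s+1}=A_s+q_+\big(A_s/q_-+\ell\big)+1 .
$$

Set

$$
F_J=\sum_{j\in J}q_j^Jy_j+A_{|J|}-A_N,\qquad F=\max_{J\in\mathcal J}F_J,\qquad \Lambda=\lambda S_{ii}LRe^{A_N}.
$$

The function $e^F$ is continuous on $\Omega$. Since $F_{\{i\}}=y_i-A_N$ and all $y_j\le0$, we have, using (4),

$$
y_i-A_N\le F\le y_i\le0,\qquad \lambda S_{ii}|g_i(X)|\le\Lambda e^F. \tag{12}
$$

By (6), (12), and (11) with $J=\{1,\dots,N\}$,

$$
\Lambda\int_\Omega e^F\ge S_{ii}|\Omega|\beta_i\ge4\pi S_{ii}(S^{-1})_{ii}\,n_i\ge4\pi m. \tag{13}
$$

**Claim.** *If $F(x_0)=F_J(x_0)>-\infty$, then $F_J$ is smooth near $x_0$, and*

$$
\Delta F_J(x_0)\ge-\Lambda e^{F(x_0)}. \tag{14}
$$

*Proof.* All $X_j(x_0)$ with $j\in J$ are positive. So near $x_0$ the function $F_J$ is smooth, and

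$$
\Delta F_J=\lambda\sum_k(Sq^J)_k\,g_k(X).
$$

By (11) and (12), the term $k=i$ is at least $-\Lambda e^F$. It therefore suffices to show that $g_k(X(x_0))\le0$ whenever $k\notin J$ and $J'=J\cup\{k\}\in\mathcal J$.

Suppose instead that $g_k>0$ at $x_0$ for such a $k$. All functions below are evaluated at $x_0$. We have $S_{kk}X_k\ge(SX)_k>1$, so $y_k\ge-\ell$.

Put $s=|J|$. The inequality $F_J\ge F_{\{i\}}$ gives $\sum_{j\in J\setminus\{i\}}y_j\ge-A_s/q_-$. Therefore

$$
F_{J'}+A_N\ge y_i-q_+\big(A_s/q_-+\ell\big)+A_{s+1}=y_i+A_s+1>F_J+A_N .
$$

This contradicts $F=F_J$. ∎

### Step 2: comparison with radial barriers

We use the classical sweeping method. Let $d=\operatorname{diam}\Omega$, and suppose for a contradiction that

$$
m^2>4e^2\Lambda d^2. \tag{15}
$$

Lift all functions to $\mathbb R^2$, with the origin lying over $p$. For $0<|x|\le a\le2d$ set

$$
\zeta=(|x|/a)^m,\qquad b_a(x)=\log\zeta+2-\zeta .
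$$

Then $b_a=1$ on $|x|=a$. By (15),

$$
\Delta b_a=-\frac{m^2\zeta}{|x|^2}\le-\frac{m^2\zeta}{4d^2}<-\Lambda e^2\zeta\le-\Lambda e^{b_a}.
$$

Consider

$$
\omega(a)=\sup_{0<|x|\le a}e^{F(x)-b_a(x)}=\sup_{0<|z|\le1}e^{F(az)}\,|z|^{-m}\,e^{|z|^m-2}.
$$

For $|x|\le2d$ we have $e^{F(x)}\le X_i(x)/R\le C|x|^{2m}$. So the function under the last supremum extends continuously to $(a,z)\in[0,2d]\times\{|z|\le1\}$, and it vanishes when $a=0$ or $z=0$. Thus $\omega$ is continuous on $[0,2d]$, with $\omega(0)=0$.

Suppose that $\omega(a)=1$ for some $a\in(0,2d]$. Then $F\le b_a$ on $0<|x|\le a$, with equality at some $x_0\neq0$. We have $|x_0|<a$, because $F\le0<b_a$ on $|x|=a$.

Choose $J$ with $F_J(x_0)=F(x_0)$. Then $F_J-b_a$ has a local maximum at $x_0$. By (14),

$$
-\Lambda e^{F(x_0)}\le\Delta F_J(x_0)\le\Delta b_a(x_0)<-\Lambda e^{b_a(x_0)}=-\Lambda e^{F(x_0)},
$$

which is impossible. Hence $\omega(2d)<1$.

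Every point of $\Omega$ has a lift with $|x|\le d$. It follows that $e^F\le e^22^{-m}$ on $\Omega$, and also that $|\Omega|\le\pi d^2$. Now (13) and (15) give

$$
4\pi m\le\Lambda e^22^{-m}\pi d^2<\frac\pi4\,m^22^{-m}.
$$

This says that $16\cdot2^m<m$, which is false.

Therefore $m^2\le4e^2\Lambda d^2$. The ratio $\Lambda/\lambda$ depends only on $S$ and $i$, so the theorem follows. ∎

## 6. Proof of Theorem 3

With the original data $(h,\nu)$ and $X_i=h_ie^{v_i}$, the action functional on $H^1(\Omega;\mathbb R^N)$ is

$$
I(v)=\frac12\int_\Omega\sum_{i,j}(S^{-1})_{ij}\nabla v_i\cdot\nabla v_j+\frac\lambda2\int_\Omega(X-r)\cdot S(X-r)+\int_\Omega\beta\cdot v. \tag{16}
$$

For $SU(N+1)$, with $D=\mathrm{Id}$, this is the functional of [12], up to a translation of $v$ and an additive constant.

The Moser–Trudinger inequality states that $\int_\Omega e^w\le C\exp(C\|\nabla w\|_2^2)$ when $\bar w=0$. It implies that $I$ is of class $C^1$, with

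$$
I'(v)=-S^{-1}\Delta v+\lambda g(X)+\beta .
$$

Let $I'(v^{(k)})\to0$ in $H^{-1}$. Since $I'$ is continuous, we may change $v^{(k)}$ by $o(1)$ in $H^1$ and assume that each $v^{(k)}$ is smooth. We drop the index $k$; all constants below are independent of it. Then

$$
\Delta v=\lambda Sg(X)+\nu+\varepsilon,\qquad \varepsilon\to0\ \text{ in }H^{-1}, \tag{17}
$$

where $\varepsilon$ is smooth. Write $\varepsilon_i=\bar\varepsilon_i+\operatorname{div}Y_i$ with $Y_i=\nabla G\varepsilon_i$. Then $\bar\varepsilon\to0$ and $Y\to0$ in $L^2$.

### Step 1: an $L^2$ bound

Integrating (17) gives

$$
\lambda\,\overline{g(X)}=-\beta+o(1). \tag{18}
$$

Put $P=\sum_iX_i$. Summing the components of (18) gives $\int_\Omega X\cdot SX\le\int_\Omega P+o(1)$. Since $S$ is positive definite, $\|X\|_2\le C$.

### Step 2: an $L^4$ bound

Define the smooth quantities

$$
\Phi=\log(1+P),\qquad\theta_i=\frac{X_i}{1+P},\qquad H_{ij}=\theta_i\delta_{ij}-\theta_i\theta_j,\qquad W=\sum_i\theta_iY_i .
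$$

Since $\theta_i\ge0$ and $\sum_i\theta_i\le1$, the symmetric matrix $H$ satisfies $0\le H\le\mathrm{Id}$.

Away from the vortex points put $z_i=\log X_i$. There we have

$$
\nabla\Phi=\sum_i\theta_i\nabla z_i,\qquad\nabla\theta_i=\sum_jH_{ij}\nabla z_j,\qquad\Delta z=\lambda Sg(X)+\varepsilon .
$$

Consequently

$$
\Delta\Phi=\sum_{i,j}H_{ij}(\nabla z_i-Y_i)\cdot\nabla z_j+\lambda\,\theta\cdot Sg(X)+\theta\cdot\bar\varepsilon+\operatorname{div}W .
$$

Completing the square shows that the first sum is at least $-\frac14|Y|^2$. By the symmetry of $S$,

$$
\theta\cdot Sg(X)=\sum_j\theta_j\,(SX)_j\big((SX)_j-1\big)\ge-\tfrac14 .
$$

Let $\psi=G\operatorname{div}W$. We obtain

$$
-\Delta(\Phi-\psi)\le C+\tfrac14|Y|^2. \tag{19}
$$

Both sides are continuous, so (19) holds on all of $\Omega$.

Let $\Gamma$ be the Green function of $-\Delta$, with the additive constant chosen so that

$$
0\le\Gamma(x,x')\le\frac1{2\pi}\log\frac1{\operatorname{dist}(x,x')}+C .
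$$

We have $\bar\psi=0$ and $\bar\Phi\le\bar P\le C$. Green's representation formula and (19) therefore give

$$
\Phi\le C+\psi+\varphi,\qquad\varphi(x)=\frac14\int_\Omega\Gamma(x,x')\,|Y(x')|^2\,dx' .
$$

Since $\|\nabla\psi\|_2\le\|W\|_2\to0$, the Moser–Trudinger inequality gives $\int_\Omega e^{8\psi}\le C$.

For $\varphi$ we use the argument of Brezis and Merle [2]. Let $\mu=\|Y\|_2^2$. We may assume $0<\mu\le1$, since $\mu\to0$ and $\varphi=0$ if $\mu=0$. Jensen's inequality for the probability measure $\mu^{-1}|Y|^2\,dx'$ gives

$$
\int_\Omega e^{8\varphi}\le\sup_{x'}\int_\Omega e^{2\mu\Gamma(x,x')}\,dx\le C\sup_{x'}\int_\Omega\operatorname{dist}(x,x')^{-1/\pi}\,dx\le C .
$$

By the Cauchy–Schwarz inequality, $\int_\Omega(1+P)^4=\int_\Omega e^{4\Phi}\le C$. Hence $g(X)$ is bounded in $L^2$.

### Step 3: convergence

By (17),

$$
w:=v-\bar v=\lambda G\big(Sg(X)\big)+G\varepsilon .
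$$

The first term is bounded in $H^2$, and the second tends to zero in $H^1$. So $w$ converges in $H^1$ along a subsequence.

It remains to bound the means. Jensen's inequality gives $\bar v_i+\overline{\log h_i}\le\log\bar X_i\le C$, so $\bar v_i$ is bounded above. By (18), Step 1 and the Moser–Trudinger inequality,

$$
\beta_i+o(1)=-\lambda\,\overline{g_i(X)}\le C\|X_i\|_2\le Ce^{\bar v_i}\|e^{w_i}\|_2\le Ce^{\bar v_i}.
$$

Since $\beta_i>0$, the mean $\bar v_i$ is also bounded below. Thus $v=\bar v+w$ converges in $H^1$ along a subsequence. ∎
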